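\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Cl}{C_{\rm local}}

\title{\bf The Seeley-DeWitt coefficient $a_4$ in $\mathcal{N}=2$ supergravity with an arbitrary prepotential and logarithmic corrections to the entropy of black holes with running scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Seeley-DeWitt coefficient $a_4$ of four-dimensional ungauged $\mathcal{N}=2$ supergravity with $n_V$ vector multiplets, $n_H$ hypermultiplets and an arbitrary prepotential. The result holds, up to a total derivative, on every stationary bosonic solution with constant hyperscalars. All gauge fields may be excited and the vector multiplet scalars may run. Besides the Euler density, $a_4$ contains two structures, whose coefficients we give in closed form in terms of the tensor $C_{ijk}$ of special geometry and its first covariant derivative. We apply the result to the logarithmic corrections to the entropy of BPS solutions with running moduli, of all static extremal attractors, of both branches of extremal Kerr-Newman black holes, and of Kerr-Sen black holes.
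\end{abstract}

\section{Introduction}\label{intro}

The area law is the first term in an expansion of the entropy of a large black hole. Loops of massless fields supply the next one,
\begin{equation}\label{entropy}
S_{\rm BH}=\frac{A_H}{4G_N}+\frac12\,(\Cl+C_{\rm zm})\ln\frac{A_H}{G_N}+\cdots ,\qquad \Cl=\int d^4x\sqrt{\det g}\;a_4(x).
\end{equation}
Here $a_4$ is a Seeley-DeWitt coefficient of the fluctuation operator, and $C_{\rm zm}$ accounts for zero modes and the choice of ensemble \cite{BGS,Sen2,SenNE}. Both are fixed by the two-derivative theory, so they constrain every proposed count of microstates.

Karan, Banerjee and Panda \cite{KBP} computed $a_4$ in minimal $\mathcal{N}=2$ supergravity, building on the bosonic calculation of \cite{BPS}. They found $\Cl=11/6$, and hence a correction $-\frac{13}{12}\ln A_H$ for extremal Kerr-Newman black holes. With matter multiplets, $a_4$ is known when the scalars are constant and only the graviphoton is excited, and it is then proportional to the Euler density \cite{CL,KP}. Castro, Godet, Larsen and Zeng \cite{CGLZ} showed that this fails on the non-BPS branch. Their $\mathcal{N}=2$ result covers Kaluza-Klein black holes with constant dilaton in the $ST(n)$ models. The study of STU models in \cite{KPB} also uses constant scalars and leaves a running dilaton open. Index computations likewise tune the moduli so that they stay essentially constant \cite{AACS,Sen26}. A generic charged black hole, however, has running scalars, and a generic moduli space is not symmetric.

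A direct evaluation of the heat kernel traces is very laborious in that situation, because all the bosons mix and so do the gravitini and gaugini. We use instead the fact that $a_4$ is the one-loop divergence of the theory, which can be read off from unitarity cuts \cite{DN,ACK,BHRSW}. This technique was applied to black hole extremality in \cite{AHLR}. The use of supersymmetry to exclude counterterms goes back to \cite{GNV}, and it explains the Euler density on Einstein-Maxwell backgrounds \cite{Charles}. One-loop divergences of particular amplitudes are known in particular matter-coupled theories \cite{Fischler}. The closest work of this kind treats the homogeneous $\mathcal{N}=2$ models by the double copy \cite{BSC}.

This paper has two aims. The first is to derive, for any prepotential,
\begin{equation}\label{preview}
(4\pi)^2a_4\simeq\frac{11-n_V+n_H}{24}\,E_4+T_{ij\bar k\bar l}\,O^{ij\bar k\bar l}+\big(U_{ijkl}N^{ijkl}+{\rm c.c.}\big).
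\end{equation}
The operators $O$ and $N$ are quartic in the scalar gradients and matter field strengths. They and the tensors $T$ and $U$ are given in section \ref{combined}. The second aim is to evaluate $\Cl$ for black holes that the earlier formulae do not reach. To our knowledge \eqref{preview} is new. It contains the $\mathcal{N}=2$ values of $a_4$ in \cite{KBP,CL,KP,CGLZ} as special cases. We take $C_{\rm zm}$ from the literature.

Section \ref{hk} fixes the heat kernel conventions, and section \ref{approach} shows how four-point amplitudes determine $a_4$. Section \ref{theory} describes the theory. The calculation and its checks are in section \ref{calc}, and the black hole applications are in section \ref{app}. The appendix evaluates the angular integrals.

\section{Heat kernel in 4D Euclidean gravity}\label{hk}

We expand the action to second order about a classical solution, choose a background covariant gauge, include the ghosts and square the fermionic operators. Let $K(x,x;\tau)$ be the traced heat kernel of the resulting operators, weighted by the usual factors for statistics and reality conditions. The one-loop effective action is \cite{Vass}
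\begin{equation}\label{W}
W=-\frac12\int_\epsilon^\infty\frac{d\tau}{\tau}\int d^4x\sqrt{\det g}\,K(x,x;\tau),\qquad K(x,x;\tau)\sim\sum_{n\geq0}\tau^{n-2}a_{2n}(x).
\end{equation}
This is the normalization of \cite{KBP}. The coefficients $a_0$ and $a_2$ multiply powers of the cutoff and will not be needed. In Lorentzian signature, \eqref{W} says that the effective Lagrangian contains
\begin{equation}\label{Leff}
\mathcal{L}_{\rm eff}\supset\tfrac12\,a_4(x)\ln(1/\epsilon).
\end{equation}
The coefficient $a_4$ is the same local expression on every background. We can therefore determine it on weak waves in flat space and then evaluate it on a black hole.

\section{General approach for computing $a_4$}\label{approach}

\subsection{On-shell basis}\label{basis}

Consider gravity coupled to neutral scalars $\phi^a$ and abelian field strengths $F^A$, with no potential. Give weight one to $\nabla$ and to $F$, and weight two to the curvature. Then $a_4$ is a covariant polynomial of weight four with $\phi$-dependent coefficients.

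The field equations and Bianchi identities express the Ricci tensor, and all derivatives that are not totally symmetric in their spinor indices, as products of fields of lower weight. The independent fields and their Lorentz representations are
\begin{equation}
\nabla^k\phi:\ \big(\tfrac k2,\tfrac k2\big),\qquad \nabla^kF_+:\ \big(1+\tfrac k2,\tfrac k2\big),\qquad \nabla^kW_+:\ \big(2+\tfrac k2,\tfrac k2\big),
\end{equation}
and their conjugates. Here $F_+$ and $W_+$ are the self-dual field strengths and Weyl tensor. Up to conjugation, the only scalars of weight four with fewer than four factors are
\begin{equation}
W_+^2,\quad W_+F_+F_+,\quad (\nabla^2\phi)^2,\quad(\nabla F_+)^2,\quad \nabla^2\phi\,\nabla\phi\nabla\phi,\quad\nabla^2\phi\,F_+F_-,\quad\nabla F_+\,F_+\nabla\phi .
\end{equation}
Integration by parts turns the third and fourth into terms with at least three factors, because $\Box\nabla\phi$ and $\Box F$ are nonlinear on shell. The last three reduce to quartic terms as follows.
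\begin{itemize}
\item We have $2\nabla_\mu\nabla_\nu\phi^a\nabla^\mu\phi^b\nabla^\nu\phi^c=\nabla\phi^c\!\cdot\!\nabla(\nabla\phi^a\!\cdot\!\nabla\phi^b)+(b\leftrightarrow c)-\nabla\phi^a\!\cdot\!\nabla(\nabla\phi^b\!\cdot\!\nabla\phi^c)$. Integrating by parts gives either $\Box\phi$ or a derivative of the coefficient.
\item In $\nabla^\mu\nabla^\nu\phi\,F^A_{+\mu\rho}F^B_{-\nu}{}^\rho$ we integrate by parts once. The divergence of $F^A_{+\mu\rho}F^B_{-\nu}{}^\rho$ is cubic on shell.
\item The Bianchi identity and one integration by parts turn $\nabla^\mu\phi\,F_+^{A\nu\rho}\nabla_\mu F^B_{+\nu\rho}$ into $2\nabla_\nu\nabla^\mu\phi\,F_+^{A\nu\rho}F^B_{+\rho\mu}$ plus quartic terms. The symmetric part of this product of self-dual forms is a pure trace, so only $\Box\phi$ appears.
\end{itemize}
Hence, up to the divergence of a covariant current,
\begin{equation}\label{ansatz}
(4\pi)^2a_4=\big[f(\phi)W_+^2+f_{AB}(\phi)W_+F_+^AF_+^B+{\rm c.c.}\big]+\mathcal{Q}(\phi;\nabla\phi,F),
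\end{equation}
where $\mathcal{Q}$ is quartic in $\nabla\phi$ and $F$.

Now expand about flat space at an arbitrary point $\phi_0$. We take all momenta incoming, with $s=s_{12}$, $t=s_{13}$ and $u=s_{14}$. The quartic monomials produce the following contact amplitudes.
\begin{center}
\begin{tabular}{|l|c|l|}\hline
Fields & Lorentz invariants & Amplitudes\\\hline
$F_+^4$ & 3 & $[12]^2[34]^2,\ [13]^2[24]^2,\ [14]^2[23]^2$\\
$F_+^2F_-^2$ & 1 & $[12]^2\langle34\rangle^2$\\
$F_+^2(\nabla\phi)^2$ & 2 & $[12]^2t,\ [12]^2u$\\
$F_+F_-(\nabla\phi)^2$ & 1 & $\langle2|3|1]^2$\\
$(\nabla\phi)^4$ & 4 & $s^2,\ t^2,\ u^2,\ 0$\\\hline
\end{tabular}
\end{center}
The nonzero entries in each row are linearly independent. The zero belongs to $d\phi\wedge d\phi\wedge d\phi\wedge d\phi$, which vanishes identically on a stationary background. So the four-point amplitudes, known at every $\phi_0$, fix all of $\mathcal{Q}$ that we need. From now on $\simeq$ means equality on stationary solutions, up to the divergence of a covariant current.

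\subsection{Divergences from two-particle cuts}

We use the following standard result \cite{DN,ACK}, in the form of eq.~(18) of \cite{BHRSW}. The ultraviolet divergence of a massless one-loop amplitude is the sum of its bubble coefficients plus a collinear term. Each bubble coefficient is the rational part $\Rat$ of the corresponding two-particle cut, that is, what is left when logarithms, including those of the infrared regulator, are dropped. The collinear term multiplies a tree amplitude of the same order in $G_N$ as the loop, so it is absent in a two-derivative theory without charged fields or potential.

A bubble contributes $\frac{b_s}{16\pi^2}\ln\frac{1}{-s\epsilon}$ to the amplitude. Unitarity gives $b_s=\frac12\sum\Rat\langle\M\M\rangle$, where $\langle\cdot\rangle$ averages over the direction of the intermediate pair and the sum runs over ordered pairs of species. Let $\M^{\rm div}$ denote the tree amplitude with one insertion of the vertex $(4\pi)^2a_4$. Comparison with \eqref{Leff} gives
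\begin{equation}\label{rule}
\M^{\rm div}=\mathcal{B}_s+\mathcal{B}_t+\mathcal{B}_u,\qquad \mathcal{B}=\sum_{P,P'}\Rat\big\langle\M({\rm in}\to PP')\,\M(PP'\to{\rm out})\big\rangle .
\end{equation}
As a test, the interaction $-\lambda\phi^4/24$ has $(4\pi)^2a_4=\lambda^2\phi^4/8$, and both sides of \eqref{rule} equal $3\lambda^2$.

The calculation thus has four steps.
\begin{enumerate}
\item Fix $f$ on Ricci-flat backgrounds and restrict the other terms by supersymmetry.
\item List the tree amplitudes that enter the remaining cuts.
\item Evaluate \eqref{rule}.
\item Convert the contact amplitudes back to operators.
\end{enumerate}

\section{General $\mathcal{N}=2$, $d=4$ supergravity theory}\label{theory}

We set $8\pi G_N=1$, use the mostly plus signature and write $F\cdot F'=F_{\mu\nu}F'^{\mu\nu}$. The hyperscalars are constant in the background, but all $n_H$ hypermultiplets fluctuate. The background fields are governed by \cite{FVP}
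\begin{equation}
\mathcal{L}=\tfrac12R-g_{i\bar j}\,\partial z^i\!\cdot\!\partial\bar z^{j}+\tfrac i4\big(\bar{\mathcal N}_{\Lambda\Sigma}F^{-\Lambda}\!\cdot\! F^{-\Sigma}-\mathcal{N}_{\Lambda\Sigma}F^{+\Lambda}\!\cdot\! F^{+\Sigma}\big),
\end{equation}
with $i=1,\dots,n_V$. We use unitary frames on the moduli space, so $g_{i\bar j}=\delta_{i\bar j}$ and repeated indices are summed.

\subsection{Equations of motion and identities}

The symplectic section $V=(L,\mathcal{N}L)$ and its derivative $V_i=D_iV=(L_i,\bar{\mathcal N}L_i)$ obey $D_{\bar j}V=0$, $D_iV_j=C_{ijk}\bar V_k$ and $D_{\bar j}V_i=\delta_{i\bar j}V$. The vectors $\sqrt2\bar L$ and $\sqrt2L_i$ are orthonormal with respect to $-{\rm Im}\,\mathcal{N}$. The tensor $C_{ijk}$ is covariantly holomorphic, and $C_{ijkl}\equiv D_iC_{jkl}$ is totally symmetric. We write $C_i$ for the matrix $(C_{imn})$ and define
\begin{equation}\label{tensors}
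\begin{aligned}
I_{ij\bar k\bar l}&=\delta_{i\bar k}\delta_{j\bar l}+\delta_{i\bar l}\delta_{j\bar k},& K_{ij\bar k\bar l}&=C_{ijm}\bar C_{klm},\\
P_{i\bar k}&={\rm tr}(C_i\bar C_k),& B_{ij\bar k\bar l}&={\rm tr}(C_i\bar C_kC_j\bar C_l).
\end{aligned}
\end{equation}
Transposing the trace shows that $B$ is symmetric in $ij$ and in $\bar k\bar l$. The curvature identity of special geometry says that, in normal coordinates, the K\"ahler potential is
\begin{equation}\label{kahler}
\mathcal{K}=z^i\bar z^i+\tfrac14(I-K)_{ij\bar k\bar l}\,z^iz^j\bar z^k\bar z^l+\cdots .
\end{equation}

We define the graviphoton $\G$ and the matter field strengths $\F^i$, all anti-self-dual, by $F^-=\sqrt2(\bar L\,\G+L_i\F^i)$. Differentiating the lower components of $V$, $V_i$ and their conjugates gives $L_j\,\partial_i\bar{\mathcal N}L_k=-iC_{ijk}$ and $L\,\partial_i\mathcal{N}\bar L_j=i\delta_{i\bar j}$. The other components of $\partial_i\bar{\mathcal N}$ and $\partial_i\mathcal N$ in these bases vanish. The field equations are then
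\begin{align}
&R_{\mu\nu}=2\partial_{(\mu}z^i\partial_{\nu)}\bar z^i+2\G_{\mu\rho}\bar\G_\nu{}^\rho+2\F^i_{\mu\rho}\bar\F^i_\nu{}^\rho,\label{einstein}\\
&D^\mu\partial_\mu\bar z^i+\tfrac12C_{ijk}\F^j\!\cdot\!\F^k+\bar\G\!\cdot\!\bar\F^i=0,\label{scalar}\\
&D\F^i+dz^i\wedge\bar\G+\bar C_{ijk}\,d\bar z^j\wedge\bar\F^k=0,\qquad D\G+dz^i\wedge\bar\F^i=0.\label{maxwell}
\end{align}

\subsection{Multiplets and Ward identities}

The one-particle states are listed in table \ref{tab1}. The quanta of $\G$ and $\F^i$ are $\gamma_0^-$ and $\gamma_i^-$.
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Multiplet & Top (degree 0) & Middle (degree 1) & Bottom (degree 2)\\\hline
$H^+$ & $h^+$ & $\psi^+$ & $\gamma_0^+$\\
$V^+$ & $\gamma^+$ & $\lambda^+$ & $\bar z$\\
$2n_H$ half-hypers & $\chi^+$ & $q$ & $\chi^-$\\
$V^-$ & $z$ & $\lambda^-$ & $\gamma^-$\\
$H^-$ & $\gamma_0^-$ & $\psi^-$ & $h^-$\\\hline
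\end{tabular}
\caption{On-shell field content. The middle states are $SU(2)_R$ doublets.}\label{tab1}
\end{table}

The Ward identities imply that a four-point superamplitude has the form $\delta^4(Q)\,\mathsf{A}$ with a single function $\mathsf{A}$ \cite{EH}. Only components of total degree four are nonzero. The component with legs $m,n$ at the bottom is $\langle mn\rangle^2\mathsf{A}$. The one with $m$ at the bottom and $n,r$ in the middle is $\pm\langle mn\rangle\langle mr\rangle\mathsf{A}$. In particular, if one such component vanishes then all do. The cuts \eqref{rule} are sums over complete multiplets, so $\M^{\rm div}$ obeys the same identities.

\section{The coefficient $a_4$ in general $\mathcal{N}=2$ supergravity}\label{calc}

\subsection{Terms involving the gravity multiplet}

On a Ricci-flat background with constant scalars and no flux, all fields are minimally coupled. A graviton, gravitino, vector, Majorana spinor and real scalar then contribute $212$, $-\frac{233}4$, $-13$, $\frac74$ and $1$ times $\frac1{180}R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ to $(4\pi)^2a_4$ \cite{CD,SenNE}. Summing over the multiplets gives
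\begin{equation}
f=\frac{11-n_V+n_H}{24}
\end{equation}
at every point of the moduli space. By \eqref{einstein}, $W_+^2+W_-^2$ differs from $E_4=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ by quartic terms, which we absorb in $\mathcal{Q}$. Since $f$ is constant, $fE_4$ contributes to no amplitude.

Next we show that $f_{AB}=0$. Only this coupling contributes to $\M^{\rm div}(\gamma_A^+\gamma_B^+h^+h^-)$, and it produces a pole with nonzero residue unless it vanishes. The amplitude has degree four only if exactly one photon is the graviphoton. In that case it lies in the same superamplitude as $\M^{\rm div}(\bar z\,h^+h^+h^-)$, to which no term of \eqref{ansatz} contributes. So $f_{AB}=0$ in all cases.

It follows that every four-point $\M^{\rm div}$ with an external graviton is zero. A superamplitude with a leg $H^\pm$ has a component in which that leg is a graviton, so it vanishes entirely. Therefore $\mathcal{Q}$ does not contain the graviphoton.

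The bosonic components of $V^-V^-V^-V^+$ have an odd number of photons and vanish. Up to conjugation we are left with $V^-V^-V^+V^+$ and $V^-V^-V^-V^-$.

\subsection{Tree amplitudes}

In each channel we evaluate the cut on the component whose two incoming particles are top states. The total degree must be four, so the two outgoing particles are top states as well (an outgoing top state is an incoming bottom state of the conjugate multiplet). Thus only $h^+$, $\gamma^+$, $\chi^+$, $z$ and $\gamma_0^-$ cross the cut. We drop their helicity labels. The initial states we need are $zz$ and $z\gamma$.

\paragraph{The superamplitude $V^-_iV^-_jV^+_{\bar k}V^+_{\bar l}$.} The four-scalar component is the sum of graviton exchange, $\delta_{i\bar k}\delta_{j\bar l}\,su/t+\delta_{i\bar l}\delta_{j\bar k}\,st/u$, and the contact term $s(I-K)$ from \eqref{kahler}. Hence
\begin{equation}\label{tree}
\mathsf{A}=[34]^2\,\mathsf{f},\qquad \mathsf{f}=-\frac{\delta_{i\bar k}\delta_{j\bar l}}t-\frac{\delta_{i\bar l}\delta_{j\bar k}}u-\frac{K_{ij\bar k\bar l}}s .
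\end{equation}
This gives $zz\to zz$, $\gamma\gamma\to\gamma\gamma$ and $z\gamma\to z\gamma$.

\paragraph{The process $zz\to\gamma\gamma$.} Solve \eqref{einstein}--\eqref{maxwell} perturbatively in normal coordinates, starting from waves $z,\F,\F$. At second order these source only $\bar z$ and $\bar\F$, and neither feeds back into \eqref{scalar} at third order. The cubic source in \eqref{scalar} is therefore $\frac12C_{ijkl}z^j\F^k\!\cdot\!\F^l$. The amplitude is $C_{ijkl}\,F_3\!\cdot\! F_4$, where $F_n$ is the plane-wave field strength of leg $n$. We choose phases so that $F_3\!\cdot\! F_4=\langle34\rangle^2$. Then $\mathsf{A}(V^-V^-V^-V^-)=C_{ijkl}$.

\paragraph{The process $zz\to\gamma\gamma_0$.} A matter photon is exchanged between the vertices $\frac12C_{ijk}z^i\F^j\!\cdot\!\F^k$ and $z^i\bar\G\!\cdot\!\bar\F^i$. These helicities admit no two-derivative contact term. Up to a sign the amplitude is $C_{ijm}\langle3|1|4]^2(1/t+1/u)$, whose kinematic factor has modulus $s$.

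\paragraph{The processes $z\gamma\to h\gamma_0$ and $z\gamma\to\chi\chi$.} These are partners of the minimal gravitational amplitudes $\M(z\bar zh^-h^+)$ and $\M(z\bar zq\bar q)$, both of modulus $|tu/s|$. The Ward identities multiply this by $s/|s_{23}|$ and $s/\sqrt{tu}$ respectively, giving $|s_{13}|$ and $\sqrt{tu}$.

\paragraph{Vanishing amplitudes.} Bosonic processes with an odd number of vectors vanish. So does $zz\to\chi\chi$, whose partner $\M(z\gamma^-qq)$ has one vector. The processes $zz\to hz$, $z\gamma\to h\gamma$, $z\gamma\to z\gamma_0$ and $\gamma\gamma_0\to\gamma\gamma$ belong to superamplitudes that have a component with three scalars and a graviton. That component vanishes because there is no cubic scalar vertex in normal coordinates. Finally, $zz\to hh$ and $zz\to\gamma_0\gamma_0$ are related to $\M(zzh^-h^-)$ and $\M(\gamma^-\gamma^-h^+h^+)$. These vanish because the matter legs of a gravitational Compton amplitude must be conjugate states. This exhausts the pairs of top states.

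\medskip
We now pass to the centre-of-mass frame. Let $\alpha$ be a unit spinor along an incoming particle and $\tilde\alpha$ the antipodal spinor. Let $\xi$ be a unit spinor along an outgoing particle. In each pair we pick the particle of larger helicity. Put
\begin{equation}
\cc=\xi^\dagger\alpha,\qquad\dd=\xi^\dagger\tilde\alpha,\qquad\sigma=|\dd|^2=1-|\cc|^2=\sin^2(\theta/2).
\end{equation}
The helicities fix the azimuthal phases, and the amplitudes become
\begin{align}
z_iz_j\to z_mz_n:&\quad s\Big[\frac{\delta_{i\bar m}\delta_{j\bar n}}\sigma+\frac{\delta_{i\bar n}\delta_{j\bar m}}{1-\sigma}-K_{ij\bar m\bar n}\Big],\label{m1}\\
z_iz_j\to\gamma_m\gamma_n:&\quad s\,C_{ijmn},\label{m2}\\
z_iz_j\to\gamma_m\gamma_0:&\quad s\,C_{ijm}\,\frac{\cc\,\dd}{\bar\cc\,\bar\dd},\label{m3}\\
z_i\gamma_k\to z_l\gamma_j:&\quad s\,\cc^2\Big[\frac{\mathbf 1}\sigma-\Pi+\frac{\hat K}{1-\sigma}\Big],\label{m4}\\
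z_i\gamma_k\to h\gamma_0:&\quad s\,\delta_{i\bar k}\,\cc^2\,\frac{\cc\,\dd}{\bar\cc\,\bar\dd},\label{m5}\\
z_i\gamma_k\to\chi_a\chi_b:&\quad s\,\delta_{i\bar k}\,\Omega_{ab}\,\cc\,\bar\dd .\label{m6}
\end{align}
Here $\Omega_{ab}$ is the symplectic form on the $2n_H$ half-hypers. The process $\gamma\gamma\to\gamma\gamma$ has the form \eqref{m1} with conjugate indices. Constant phases in \eqref{m3}, \eqref{m5} and \eqref{m6} are omitted, since each of these amplitudes will be multiplied by its conjugate. The matrices in \eqref{m4} are
\begin{equation}
\mathbf 1=\delta_{i\bar l}\delta_{j\bar k},\qquad\Pi=\delta_{i\bar k}\delta_{j\bar l},\qquad\hat K=K_{ij\bar k\bar l}.
\end{equation}
As operators on the $z\gamma$ states they obey
\begin{equation}\label{algebra}
\Pi^2=n_V\Pi,\qquad\hat K^2=K_{in\bar k\bar m}K_{mj\bar n\bar l}=B_{ij\bar k\bar l},\qquad\{\Pi,\hat K\}=\delta_{i\bar k}P_{j\bar l}+P_{i\bar k}\delta_{j\bar l}.
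\end{equation}

\subsection{The cuts}

The labels $L$ and $R$ refer to the initial and final directions, $\xi$ now points along the intermediate pair, and $X=\cos^2(\Theta/2)$ for external scattering angle $\Theta$. Define
\begin{equation}
J=\cc_L^2\,\bar\cc_R^2,\qquad\Phi=\frac{\cc_L\dd_L}{\bar\cc_L\bar\dd_L}\,\frac{\bar\cc_R\bar\dd_R}{\cc_R\dd_R}.
\end{equation}
Appendix \ref{A1} gives the following rational parts, which also hold with $L\leftrightarrow R$ in the denominators:
\begin{equation}\label{averages}
\begin{gathered}
\Rat\langle J\rangle=\frac X3,\qquad\Rat\Big\langle\frac J{\sigma_L}\Big\rangle=-\frac{3X}2,\qquad\Rat\Big\langle\frac J{1-\sigma_L}\Big\rangle=\frac X2,\\
\Rat\Big\langle\frac J{\sigma_L\sigma_R}\Big\rangle=\Rat\Big\langle\frac J{(1-\sigma_L)(1-\sigma_R)}\Big\rangle=-\Rat\Big\langle\frac J{\sigma_L(1-\sigma_R)}\Big\rangle=1,\\
\Rat\langle\Phi\rangle=1,\qquad\Rat\langle J\Phi\rangle=1-\frac{2X}3,\qquad\Rat\langle\cc_L\bar\dd_L\bar\cc_R\dd_R\rangle=\frac X6 .
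\end{gathered}
\end{equation}
The same denominators with unit numerator are cuts of scalar triangles and boxes, and have no rational part.

\paragraph{The amplitude $V^-V^-V^+V^+$.} Write $\mathsf{A}^{\rm div}=[34]^2(T_s+T_t+T_u)$. In the $s$-channel the component is $zz\to zz$, so $\mathcal{B}_s=s^2T_s$. The intermediate states \eqref{m1}--\eqref{m3} give
\begin{equation}\label{Ts}
T_s=K_{ij\bar m\bar n}K_{mn\bar k\bar l}+C_{ijmn}\bar C_{klmn}+2K_{ij\bar k\bar l}.
\end{equation}
The factor 2 counts the two orderings of $\gamma\gamma_0$.

In the $t$-channel the component is $z\gamma\to z\gamma$ at squared energy $t$, and $X=-s/t$. The tree amplitude \eqref{m4} equals $t^2X\,\mathsf{f}$, so $\mathcal{B}_t=t^2X\,T_t$. The states \eqref{m4}--\eqref{m6} contribute to $\mathcal{B}_t/t^2$ as follows:
\begin{equation}
\begin{aligned}
z\gamma:&\quad2(\mathbf 1-\hat K)^2+2X\Big[\frac{n_V}3\Pi+3\Pi-\frac12\{\Pi,\hat K\}\Big],\\
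h\gamma_0:&\quad2\Big(1-\frac{2X}3\Big)\Pi,\qquad\qquad\chi\chi:\quad\frac{n_HX}3\,\Pi .
\end{aligned}
\end{equation}
Using \eqref{algebra} and $\mathbf 1+\Pi=I$, we obtain
\begin{equation}\label{Tt}
T_t=-\frac{2t}s\,(I-2K+B)_{ij\bar k\bar l}+\frac{14+2n_V+n_H}3\,\delta_{i\bar k}\delta_{j\bar l}-\delta_{i\bar k}P_{j\bar l}-P_{i\bar k}\delta_{j\bar l}.
\end{equation}
The term $T_u$ follows from $t\to u$ and $\bar k\leftrightarrow\bar l$. The tensor multiplying $t/s$ is symmetric in $\bar k\bar l$, so $t+u=-s$ makes the sum of the three channels a constant, as locality requires.

\paragraph{The amplitude $V^-V^-V^-V^-$.} In the $s$-channel the component is $zz\to\gamma\gamma$, and only $zz$ and $\gamma\gamma$ can be exchanged. Since \eqref{m2} is independent of the angle, only the term $-K$ of \eqref{m1} leaves a rational part. The other two channels follow by permuting the legs:
\begin{equation}\label{Y}
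\mathsf{A}^{\rm div}=-sY_{ij,kl}-tY_{ik,jl}-uY_{il,jk},\qquad Y_{ij,kl}=K_{ij\bar m\bar n}C_{mnkl}+K_{kl\bar m\bar n}C_{mnij}.
\end{equation}

\subsection{Combined Seeley-DeWitt coefficient}\label{combined}

We introduce the operators
\begin{align}
O^{ij\bar k\bar l}&=(\partial z^i\!\cdot\!\partial z^j)(\partial\bar z^k\!\cdot\!\partial\bar z^l)+4\,\partial^\mu z^i\partial^\nu\bar z^k\,\F^j_{\mu\rho}\bar\F^l_\nu{}^\rho+\tfrac14(\F^i\!\cdot\!\F^j)(\bar\F^k\!\cdot\!\bar\F^l),\label{O}\\
N^{ijkl}&=\partial^\mu z^i\partial^\nu z^j\,\F^k_{\mu\rho}\F^l_\nu{}^\rho .\label{N}
\end{align}
The three bosonic components of $\delta^4(Q)[34]^2T$ correspond to the three terms of \eqref{O}, and each equals $s^2T$ for forward scattering at squared energy $s$. On plane waves $\partial z_1\!\cdot\!\partial z_2=s/2$ and $|F_1\!\cdot\! F_2|=s$, while the middle monomial equals $s^2/4$ in the forward direction. The first and last terms carry a combinatorial factor 4. This fixes the coefficients $1$, $4$ and $\frac14$.

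On plane waves, $N$ is proportional to $\langle34\rangle\langle31\rangle[12]\langle24\rangle$, and hence to $t\langle34\rangle^2$. Its part symmetric in legs 1 and 2 is $\frac14(\partial z_1\!\cdot\!\partial z_2)\,F_3\!\cdot\! F_4$, so $N=-\frac t4\langle34\rangle^2$. If $U_{ijkl}=U_{jilk}$, the vertex $U_{ijkl}N^{ijkl}$ therefore gives $\mathsf{A}=-\frac12(tU_{ijkl}+uU_{ijlk})$. We compare this with \eqref{Y} after eliminating $s$.

Collecting \eqref{Ts}, \eqref{Tt} and \eqref{Y} gives our main result:
\begin{equation}\label{main}
\boxed{\;(4\pi)^2a_4\simeq\frac{11-n_V+n_H}{24}\,E_4+T_{ij\bar k\bar l}\,O^{ij\bar k\bar l}+\big(U_{ijkl}N^{ijkl}+{\rm c.c.}\big)\;}
\end{equation}
with
\begin{align}
T_{ij\bar k\bar l}={}&\frac{20+2n_V+n_H}3\,I_{ij\bar k\bar l}-2K_{ij\bar k\bar l}-\big(\delta_{i\bar k}P_{j\bar l}+\delta_{j\bar l}P_{i\bar k}+\delta_{i\bar l}P_{j\bar k}+\delta_{j\bar k}P_{i\bar l}\big)\nonumber\\
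&+K_{ij\bar m\bar n}K_{mn\bar k\bar l}+2B_{ij\bar k\bar l}+C_{ijmn}\bar C_{klmn},\label{T}\\
U_{ijkl}={}&2\,(Y_{ik,jl}-Y_{ij,kl}).\label{U}
\end{align}

On a symmetric moduli space $C_{ijkl}=0$, so $U=0$. The condition $[D_{\bar r},D_l]C_{ijk}=0$ then reads $3\bar C_{pqr}C_{p(ij}C_{kl)q}=4\delta_{\bar r(i}C_{jkl)}$. Suppose also that $P_{i\bar k}=p\,\delta_{i\bar k}$, as in the $t^3$, STU and four magical models, where $p=(n_V+3)/3$. Contracting with $\bar C_{kls}$ gives $2B=pI+(2-p)K$, and \eqref{T} reduces to
\begin{equation}\label{magic}
T=\frac{17+n_V+n_H}3\,I .
\end{equation}
This is in line with \cite{BSC}, where the second of two counterterms was found to drop out for the magical models.

Two terms of \eqref{T} are easily checked against the heat kernel formulae of \cite{Vass}.
\begin{itemize}
\item Without flux, a hypermultiplet consists of four minimal scalars and two Weyl fermions coupled to the K\"ahler connection. With $S_{\mu\nu}=\partial_\mu z^i\partial_\nu\bar z^i$, the curvature of that connection is $\omega_{\mu\nu}=\pm\frac12(S_{\mu\nu}-S_{\nu\mu})$, and $R_{\mu\nu}=S_{\mu\nu}+S_{\nu\mu}$. The multiplet contributes
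\[
\tfrac1{24}E_4+\tfrac16R_{\mu\nu}R^{\mu\nu}+\tfrac23\omega_{\mu\nu}\omega^{\mu\nu}=\tfrac1{24}E_4+\tfrac23S_{\mu\nu}S^{\mu\nu},
\]
in agreement with the term $\frac13n_HI$.
\item The vector multiplet scalars have a holomorphic mass matrix $\mu_{mn}=\frac12C_{mnij}\F^i\!\cdot\!\F^j$. It contributes ${\rm tr}\,\mu\bar\mu$, in agreement with the last term of \eqref{T}.
\end{itemize}
A third check, which involves the full gravity multiplet in the loop, is given below \eqref{KK}.

\section{Application: logarithmic corrections to the black hole entropy}\label{app}

For a non-extremal black hole we integrate $a_4$ over the Euclidean solution \cite{SenNE}. For an extremal one we follow the quantum entropy function prescription \cite{QEF}: we integrate over the near-horizon geometry and assign the volume $-2\pi$ to unit ${\rm AdS}_2$.

The divergence omitted in \eqref{main} does not contribute. Its current has weight three, so it decays at least as $r^{-4}$ in an asymptotically flat region. In a near-horizon geometry, symmetry forbids components of the current along ${\rm AdS}_2$. Both geometries have Euler number two, so $\int E_4=64\pi^2$ and
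\begin{equation}\label{Clocal}
\Cl=C_0+\frac1{16\pi^2}\int d^4x\sqrt{\det g}\,\big[T\!\cdot\! O+(U\!\cdot\! N+{\rm c.c.})\big],\qquad C_0=\frac{11-n_V+n_H}6 .
\end{equation}

For extremal black holes we quote $C_{\rm zm}=-(3+\mathbb{K})+2N_{\rm SUSY}$ \cite{CL,KBP}. Here $\mathbb{K}$ is 3 in the static case and 1 in the rotating case, and $N_{\rm SUSY}$ is 4 for BPS solutions and 0 otherwise. This count assumes that the only zero modes are those required by symmetry, and it leaves aside the terms in $\ln T_{\rm Hawking}$ that they generate near extremality \cite{IMT}. Our values of $\Cl$ do not depend on it.

To evaluate \eqref{Clocal}, choose an orthonormal frame with $\partial_0z^i=0$. Define the three-vectors $p^i_a=\partial_az^i$, $e^i_a=\sqrt2\F^i_{0a}$ and $e^0_a=\sqrt2\G_{0a}$, so that $R_{00}=|e^0|^2+|e^i|^2$. Anti-self-duality fixes the magnetic components, and we find
\begin{align}
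O^{ij\bar k\bar l}={}&(p^i\!\cdot\! p^j)(\bar p^k\!\cdot\!\bar p^l)+(e^i\!\cdot\! e^j)(\bar e^k\!\cdot\!\bar e^l)\nonumber\\
&+2\big[(p^i\!\cdot\!\bar p^k)(e^j\!\cdot\!\bar e^l)-(p^i\!\cdot\! e^j)(\bar p^k\!\cdot\!\bar e^l)-(p^i\!\cdot\!\bar e^l)(e^j\!\cdot\!\bar p^k)\big],\label{O3}\\
2N^{ijkl}={}&-(p^i\!\cdot\! p^j)(e^k\!\cdot\! e^l)-(p^i\!\cdot\! e^k)(p^j\!\cdot\! e^l)+(p^i\!\cdot\! e^l)(p^j\!\cdot\! e^k).\label{N3}
\end{align}

\subsection{BPS solutions with running moduli}

On a supersymmetric solution of the timelike class, the gaugino variation imposes $e^i_a=\eta\,p^i_a$ and $\bar e^i_a=\eta^{-1}\bar p^i_a$, with one phase $\eta$ for all $i$ and $a$ \cite{MO}. Then \eqref{O3} is antisymmetric in $\bar k\bar l$, whereas $T$ is symmetric. Likewise \eqref{N3} is symmetric in $jk$, whereas $U$ is antisymmetric. Both contractions vanish pointwise, and
\begin{equation}
(4\pi)^2a_4\simeq\frac{11-n_V+n_H}{24}\,E_4
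\end{equation}
along the whole attractor flow, for any prepotential and any number of centres.

The argument is algebraic, so it also holds for the complex index saddles of \cite{BIMT}. The value $\Cl=C_0$ used for the single black hole saddle in \cite{AACS,Sen26} is thus valid for arbitrary asymptotic moduli. A related vanishing theorem, for fully supersymmetric configurations, was proved in \cite{dWKZ}.

\subsection{Static extremal black holes}

On ${\rm AdS}_2\times S^2$ of radius $\ell$ we have $p^i=0$. The electric fields are radial, $e^i=v^i/\ell$ and $e^0=v^0/\ell$. Equations \eqref{einstein} and \eqref{scalar} become
\begin{equation}\label{attr}
v^i\bar v^i=1-x,\qquad C_{ijk}v^jv^k=-2\bar v^0\bar v^i,\qquad x\equiv|v^0|^2 .
\end{equation}
In terms of the central charge, $x=|Z|^2/(|Z|^2+|D_iZ|^2)$. Put $C_v=v^iC_i$ and $(C_{vv})_{mn}=v^iv^jC_{ijmn}$. Contracting \eqref{T} with $v^iv^j\bar v^k\bar v^l$ and using \eqref{attr} gives
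\begin{equation}\label{Tv}
\begin{aligned}
T(v)={}&\tfrac23(20+2n_V+n_H)(1-x)^2-8x(1-x)-4(1-2x)\,{\rm tr}(C_v\bar C_v)\\
&+2\,{\rm tr}(C_v\bar C_vC_v\bar C_v)+{\rm tr}(C_{vv}\bar C_{vv}).
\end{aligned}
\end{equation}
The regularized volume is $-8\pi^2\ell^4$. Hence every attractor of every prepotential has
\begin{equation}\label{static}
\Cl=\frac{11-n_V+n_H}6-\frac12\,T(v).
\end{equation}
For non-BPS attractors the entropy correction is $\Delta S_{\rm BH}=(\frac12\Cl-3)\ln A_H$. We now consider special cases.
\begin{itemize}
\item \emph{BPS attractors.} Here $v^i=0$ and $\Delta S_{\rm BH}=\frac1{12}(23-n_V+n_H)\ln A_H$, as in \cite{Sen2}.

\item \emph{Kaluza-Klein attractors of any cubic prepotential.} In special coordinates let $y={\rm Im}\,z$ and $\mathcal{K}=-\ln8\mathcal{V}(y)$, with $\mathcal{V}$ cubic. Then $g_{i\bar j}=-\frac14(\ln\mathcal{V})_{ij}$ and, up to a phase, $C_{ijk}=\mathcal{V}_{ijk}/8\mathcal{V}$. Take $v=y$, so that $g(v,v)=\frac34$. By homogeneity, $C_v=g$ along $v$ and $C_v=-\frac12g$ on the orthogonal complement. This solves \eqref{attr} with $x=\frac14$.

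Moreover $y^l\partial_l\mathcal{K}=-3/2i$ and $y^l\Gamma_{li}^m=-(2/2i)\delta^m_i$. The term $2\partial_l\mathcal{K}$ in $y^lD_lC_{ijk}$ therefore cancels the three Christoffel terms, and $C_{vv}=0$. The first two traces in \eqref{Tv} are $(n_V+3)/4$ and $(n_V+15)/16$, so
\begin{equation}\label{KK}
T(v)=\frac38(17+n_V+n_H),\qquad\Cl=-\frac{65+17n_V+n_H}{48}.
\end{equation}
On the corresponding non-extremal solution with constant scalars, $T\!\cdot\! O=\frac14T(v)R_{\mu\nu}R^{\mu\nu}$. Writing $(4\pi)^2a_4=c\,W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}-aE_4$, we get $c=\frac3{64}(17+n_V+n_H)$ and $a=\frac1{192}(65+17n_V+n_H)$. These are the values obtained for the $ST(n)$ models by a direct heat kernel computation in \cite{CGLZ}. They hold for every cubic prepotential.

\item \emph{Non-BPS attractors of any one-modulus model.} Write $C=C_{111}$ and $DC=C_{1111}$ in a unitary frame. Then \eqref{attr} gives $1-x=4/(4+|C|^2)$, and
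\begin{equation}\label{onemod}
\Cl=\frac{10+n_H}6-\frac8{(4+|C|^2)^2}\Big[\frac{35+2n_H}3+3\big(|C|^2-1\big)^2+|DC|^2\Big].
\end{equation}
This is always strictly below the BPS value. In general it depends on the attractor point, and so on the ratios of the charges.
\end{itemize}

\subsection{Kerr-Newman and Kerr-Sen black holes}

In the extremal limit both families have the near-horizon volume element $a^2(k^2+1)\Sigma\sin\theta$, where $a$ is now the rotation parameter and $\Sigma=a^2(k^2+\cos^2\theta)$. A term $a^4(k^2-1)^2/\Sigma^4$ in $(4\pi)^2a_4$ then contributes $-G(k)$ to $\Cl$, with
\begin{equation}\label{Gk}
\begin{aligned}
G(k)&=\frac{(k^2+1)(k^2-1)^2}4\int_0^\pi\frac{\sin\theta\,d\theta}{(k^2+\cos^2\theta)^3}\\
&=\frac{(k^2-1)^2}{16k^4}\Big[\frac{5k^2+3}{k^2+1}+\frac{3(k^2+1)}k\tan^{-1}\frac1k\Big].
\end{aligned}
\end{equation}
The limiting values are $G(1)=0$ and $G(\infty)=\frac12$. Below, $M$ and $Q$ are the mass and charge expressed as lengths.
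\begin{itemize}
\item \emph{Extremal Kerr-Newman.} The scalars are constant and $(e^0,e^i)$ is proportional to a fixed unit vector $(v^0,v^i)$. With rotation, the relative phase of the two sources in \eqref{scalar} varies with position, so each must vanish. There are two branches: $v^i=0$, or $v^0=0$ with $C_{ijk}v^jv^k=0$. Since $R_{00}=Q^2/\Sigma^2$, we have $T\!\cdot\! O=T(v)Q^4/\Sigma^4$, and
\begin{equation}\label{KN}
\Delta S_{\rm BH}=-\Big[\frac{13+n_V-n_H}{12}+\frac12\,T(v)\,G(k)\Big]\ln A_H,\qquad k^2=1+\frac{Q^2}{a^2}.
\end{equation}
On the first branch $T(v)=0$, and $n_V=n_H=0$ returns the value $-\frac{13}{12}$ of \cite{KBP}. On the second branch $T(v)$ is \eqref{Tv} at $x=0$, and the correction in general depends on the angular momentum.

\item \emph{Kerr-Sen.} In the $ST(n)$ models the axion-dilaton $S$ has $C_{SSi}=0$, and $C_S\bar C_S$ is a projector of rank $n_V-1$. It is consistent to excite only the gravity and $S$ multiplets. Equation \eqref{T} gives
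\begin{equation}
T_S\equiv T_{SS\bar S\bar S}=\tfrac23(23-n_V+n_H).
\end{equation}
Put $b=Q^2/2M$ and $m=M-b$. The solution of \cite{KS} is
\begin{equation}
\begin{gathered}
ds^2=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\varphi)^2+\Sigma\Big(\frac{dr^2}\Delta+d\theta^2\Big)+\frac{\sin^2\theta}\Sigma\big((r^2+2br+a^2)d\varphi-a\,dt\big)^2,\\
\Delta=r^2-2mr+a^2,\qquad\Sigma=r^2+2br+a^2\cos^2\theta,\qquad z=\frac b{r+b+ia\cos\theta}.
\end{gathered}
\end{equation}
Here $z$ is the axion-dilaton in the disc, with metric $|dz|^2/(1-|z|^2)^2$. The gauge potential is proportional to $(Qr/\Sigma)(dt-a\sin^2\theta\,d\varphi)$, with kinetic function $\Sigma/(r^2+a^2\cos^2\theta)$. In the frame displayed its field is radial, with energy density $Q^2(r^2+a^2\cos^2\theta)/\Sigma^3$ shared equally between $e^0$ and $e^S$. Thus
\begin{equation}
|e^S|^2=\frac{Mb\,(r^2+a^2\cos^2\theta)}{\Sigma^3},\qquad|p_r|^2=\frac{b^2\Delta}{\Sigma^3},\qquad|p_\theta|^2=\frac{b^2a^2\sin^2\theta}{\Sigma^3}.
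\end{equation}
The ratio $p_\theta/p_r$ is imaginary, so \eqref{O3} is a perfect square:
\begin{equation}\label{OKS}
O=\big(|e^S|^2-|p_r|^2+|p_\theta|^2\big)^2=\frac{b^2m^2}{\Sigma^4}.
\end{equation}
At extremality $m=r_+=a$ and $k^2=1+2b/a$. Then $\Cl=C_0-\frac14T_SG(k)$, and
\begin{equation}\label{KSext}
\Delta S_{\rm BH}=-\frac1{12}\Big[13+n_V-n_H+(23-n_V+n_H)\,G(k)\Big]\ln A_H .
\end{equation}
At finite inverse temperature $\beta$ we have instead
\begin{equation}
\Cl=C_0+T_S\,\frac{\beta b^2m^2}{8\pi}\int_{r_+}^\infty dr\int_0^\pi\frac{\sin\theta\,d\theta}{\Sigma^3}.
\end{equation}
For the static dilaton black hole $a=0$, $r_+=2m$ and $\beta=8\pi M$, which gives
\begin{equation}\label{GHS}
\Cl=C_0+T_S\Big[\frac{M+m}{32M}-\frac{3m(M+m)}{16b^2}+\frac{3Mm^2}{8b^3}\ln\frac Mm\Big].
\end{equation}
The bracket vanishes in the Schwarzschild limit $b\to0$.
\end{itemize}

In summary, \eqref{main} reduces the local logarithmic correction for any stationary black hole of ungauged $\mathcal{N}=2$ supergravity with constant hyperscalars to an integral of classical data. The correction is topological on the graviphoton branch and on BPS solutions. Elsewhere it depends on the special geometry and on the parameters of the solution, as in \eqref{static}, \eqref{KN}, \eqref{KSext} and \eqref{GHS}. Gauged theories and backgrounds with running hyperscalars are not covered here.

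\appendix

\section{Angular averages}\label{A1}

Let $\kappa=\tan(\Theta/2)$, so that $X=1/(1+\kappa^2)$, and put $X'=1-X$. We take
\begin{equation}
\alpha_L=(1,0),\quad\tilde\alpha_L=(0,1),\quad\alpha_R=\sqrt X\,(1,\kappa),\quad\tilde\alpha_R=\sqrt X\,(-\kappa,1),\quad\xi=\frac{(1,w)}{\sqrt{1+\rho^2}},
\end{equation}
where $w=\rho\zeta$ and $|\zeta|=1$. Then
\begin{equation}
\sigma\equiv\sigma_L=\frac{\rho^2}{1+\rho^2},\qquad\sigma_R=\frac{X|w-\kappa|^2}{1+\rho^2},\qquad1-\sigma_R=\frac{X|1+\kappa w|^2}{1+\rho^2},\qquad J=\frac{X(1+\kappa w)^2}{(1+\rho^2)^2}.
\end{equation}
The average is $\int_0^1d\sigma\,\langle\cdot\rangle_\zeta$, with $\langle\cdot\rangle_\zeta=\oint d\zeta/(2\pi i\zeta)$. Each $\zeta$-average below is a piecewise rational function of $\sigma$ with simple poles only. The poles integrate to logarithms, so $\Rat$ is the integral of the polynomial parts. We write $\vartheta$ for the step function.

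\subsubsection*{At most one denominator}
We have $\langle J\rangle_\zeta=X(1-\sigma)^2$. The polynomial parts for $J$, $J/\sigma_L$ and $J/(1-\sigma_L)$ are $X(1-\sigma)^2$, $X(\sigma-2)$ and $X(1-\sigma)$. They integrate to $X/3$, $-3X/2$ and $X/2$. Similarly,
\begin{equation}
\langle\cc_L\bar\dd_L\bar\cc_R\dd_R\rangle_\zeta=\frac{X\langle w(1+\kappa w)(\bar w-\kappa)\rangle_\zeta}{(1+\rho^2)^2}=X\sigma(1-\sigma),
\end{equation}
which integrates to $X/6$. Exchanging $L$ and $R$ conjugates $J$, so it leaves these real results unchanged.

\subsubsection*{Two denominators}
Expanding in a geometric series gives
\begin{equation}
\Big\langle\frac J{(1-\sigma_L)(1-\sigma_R)}\Big\rangle_\zeta=\Big\langle\frac{1+\kappa w}{1+\kappa\bar w}\Big\rangle_\zeta=(1-\kappa^2\rho^2)\,\vartheta(1-\kappa\rho)=\frac{X-\sigma}{X(1-\sigma)}\,\vartheta(X-\sigma).
\end{equation}
The polynomial part is $1/X$ on an interval of length $X$, so the rational part is $1$. For $J/[\sigma_L(1-\sigma_R)]$ we multiply by $(1-\sigma)/\sigma$. The polynomial part becomes $-1/X$ and the result is $-1$.

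For the last case, the Poisson kernel gives $\langle w^n/|w-\kappa|^2\rangle_\zeta=(\min(\rho^2,\kappa^2)/\kappa)^n/|\rho^2-\kappa^2|$. Hence
\begin{equation}
\Big\langle\frac J{\sigma_L\sigma_R}\Big\rangle_\zeta=\frac{(1+\min(\rho^2,\kappa^2))^2}{\rho^2\,|\rho^2-\kappa^2|}=\frac{X\,\vartheta(X'-\sigma)}{\sigma(X'-\sigma)}+\frac{(1-\sigma)^2\,\vartheta(\sigma-X')}{X\sigma(\sigma-X')}.
\end{equation}
Only the second term has a polynomial part. It is again $1/X$ on an interval of length $X$.

\subsubsection*{Graviphoton and graviton cuts}
In these variables
\begin{equation}
\Phi=\frac{(\rho\zeta-\kappa)(1+\kappa\rho\zeta)}{(\rho-\kappa\zeta)(\zeta+\kappa\rho)}.
\end{equation}
The residues of $\Phi/\zeta$ at $\zeta=0$, $\rho/\kappa$ and $-\kappa\rho$ give, in that order,
\begin{equation}
\langle\Phi\rangle_\zeta=-\frac{1-\sigma}\sigma+\frac{(X'-\sigma)\,\vartheta(X'-\sigma)}{\sigma(1-\sigma)}+\frac{(X-\sigma)\,\vartheta(X-\sigma)}{\sigma(1-\sigma)}.
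\end{equation}
Only the first term has a polynomial part, and $\Rat\langle\Phi\rangle=1$.

At the same three poles $J$ equals $X(1-\sigma)^2$, $X$ and $(X-\sigma)^2/X$. Multiplying the residues by these values and keeping the polynomial parts, we get
\begin{equation}
\Rat\langle J\Phi\rangle=X\int_0^1(3-3\sigma+\sigma^2)\,d\sigma+\frac1X\int_0^X(\sigma+1-3X)\,d\sigma=\frac{11X}6+1-\frac{5X}2=1-\frac{2X}3 .
\end{equation}
This completes the derivation of \eqref{averages}.

\end{document}
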